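\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\maxroot}{max\,root}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\renewcommand{\AA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\JJ}{\bm{J}}
\renewcommand{\aa}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bt}{\bm{t}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\oone}{\bm{1}}

\title{Inequalities of every order for rank-two permanents\\ and finite free convolutions}
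\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ matrix $\AA$, let $P_k(\AA)=\per(\AA\otimes\JJ_k)/(kn)!$, where $\JJ_k$ is the $k\times k$ all-ones matrix.
Kunisky, Spielman, and Yu (2026) proved that $P_1^2\ge P_2$ for real matrices of rank at most two.
We show that for non-negative matrices of rank at most two this is the first step of an infinite chain,
$P_1\ge P_2^{1/2}\ge P_3^{1/3}\ge\cdots$.
For matrices with negative entries the chain can fail. We prove that $P_k^{1/k}\ge P_\ell^{1/\ell}$ still holds for such matrices when $k$ divides $\ell$, under a non-vanishing hypothesis on $P_\ell$.
With no hypothesis on signs, we extend $P_1^2\ge P_2$ to a one-parameter family of inequalities and determine the cases of equality.
It follows that $\maxroot(p\boxplus_n q)\le\maxroot(p^k\boxplus_{kn}q^k)$ for all monic real-rooted $p,q$ of degree $n$ and every $k$, which was known for $k$ a power of two.
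It also follows that the roots of $p\boxplus_n q$ are within Kolmogorov distance $1/n$ of the free convolution of the root distributions of $p$ and $q$.
Both consequences have multiplicative versions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Permanent Inequalities}

For $\AA\in\bR^{n\times n}$ and a permutation $\sigma\in\calS_n$, write $\AA^\sigma:=\prod_{i=1}^n\AA_{i,\sigma(i)}$, so that the \emph{permanent} is $\per(\AA)=\sum_\sigma\AA^\sigma$.
Let $\oone_k$ be the all-ones vector of length $k$ and $\JJ_k:=\oone_k\oone_k^\top$.
This paper concerns the normalized permanents
\[
 P_k(\AA):=\frac{\per(\AA\otimes\JJ_k)}{(kn)!},\qquad k=1,2,3,\dots
\]
The normalization makes $P_k(\AA)=P_1(\AA)^k$ when $\AA$ has rank one.
Multiplying a row or column of $\AA$ by $c$ multiplies $P_k(\AA)$ by $c^k$.

Upper bounds on the permanent of a Kronecker product of non-negative matrices in terms of the permanents of its factors go back to Brualdi \cite{Bru66}.
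Bang \cite{Ban76} showed that $\per(\AA\otimes\JJ_2)\le 4^n\per^2(\AA)$ for non-negative $\AA$.
Friedland \cite{Fri79} combined this with the large-$k$ behavior of $\per(\AA\otimes\JJ_k)$ to bound the permanent of a doubly stochastic matrix below by $e^{-n}$, shortly before Egorychev \cite{Ego81} and Falikman \cite{Fal81} settled van der Waerden's conjecture.
The closest predecessor of our work is the following sharp form of Bang's inequality in rank two.

\begin{theorem}[Kunisky, Spielman, and Yu; Theorem 1.2 of \cite{KSY26}]\label{thm:ksy}
If $\AA\in\bR^{n\times n}$ has rank at most $2$, then $P_1(\AA)^2\ge P_2(\AA)$.
\end{theorem}
\noindent
Applied to $\AA\otimes\JJ_k$, this compares $P_k$ with $P_{2k}$. It does not compare $P_3$ with $P_1$ or $P_2$.
Our main result compares every pair of orders.

\begin{theorem}\label{thm:main}
Let $\AA\in\bR^{n\times n}$ have non-negative entries and rank at most $2$. Then
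\[
 P_1(\AA)\ \ge\ P_2(\AA)^{1/2}\ \ge\ P_3(\AA)^{1/3}\ \ge\ P_4(\AA)^{1/4}\ \ge\ \cdots.
\]
If $\AA$ has rank exactly $2$ and $\per(\AA)>0$, then all of these inequalities are strict.
\end{theorem}
\noindent
In particular, for every $k$,
\begin{equation}\label{eq:k-bang}
 \per^k(\AA)\ \ge\ \frac{(n!)^k}{(kn)!}\,\per(\AA\otimes\JJ_k),
\end{equation}
and matrices of rank one show that the constant is optimal. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\begin{remark}\label{rem:necessary}
Neither hypothesis can simply be dropped.
A non-negative matrix of rank three violating the first inequality is given in \cite[Remark 1.3]{KSY26}.
As for signs, a $2\times2$ matrix with diagonal products $x_1=\AA_{1,1}\AA_{2,2}$ and $x_2=\AA_{1,2}\AA_{2,1}$ has
\[
 P_k(\AA)=\binom{2k}{k}^{-1}\sum_{j=0}^k\binom kj^2x_1^jx_2^{k-j}.
\]
At $(x_1,x_2)=(1,-1)$ this gives $P_1=0$ and $P_4=3/35$, so \eqref{eq:k-bang} fails for $k=4$.
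For odd $k\ge3$, negating a row reverses any strict instance of \eqref{eq:k-bang}.
\end{remark}

Our second result gives a condition under which \eqref{eq:k-bang} survives the presence of negative entries.

\begin{theorem}\label{thm:signed}
Let $\bt\in\bR^n_{\ge0}$, $\bb\in\bR^n$, and $\AA=\JJ_n+\bt\bb^\top$.
Suppose that $\bb$ is joined to $\bm 0$ by a continuous path $\bb(s)$ along which $P_\ell(\JJ_n+\bt\,\bb(s)^\top)$ does not vanish.
Then, for every divisor $k$ of $\ell$, we have $P_k(\AA)>0$ and
\[
 P_k(\AA)^{1/k}\ \ge\ P_\ell(\AA)^{1/\ell}.
\]
\end{theorem}
\noindent
The proof is in Section~\ref{sec:signed}.
As we will see, the hypothesis holds for the matrices of finite free convolutions all the way down to the largest root.

Our third result needs no hypothesis on signs.
Let $\cyc(\rho)$ be the number of cycles of a permutation $\rho$, and let $\theta^{(m)}:=\theta(\theta+1)\cdots(\theta+m-1)$.
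For $\theta>0$, set
\[
 E_\theta(\AA):=\frac{1}{n!\,\theta^{(n)}}\sum_{\sigma,\pi\in\calS_n}\theta^{\cyc(\sigma^{-1}\pi)}\AA^\sigma\AA^\pi .
\]
This is the mean of $\AA^\sigma\AA^\pi$ when $\sigma$ is uniform and $\sigma^{-1}\pi$ independently has the Ewens distribution with parameter $\theta$.
We show in Section~\ref{sec:ewens} that $E_{1/2}=P_2$, so Theorem~\ref{thm:ksy} is the case $\theta=1/2$ of the following.

\begin{theorem}\label{thm:ewens}
Let $\AA\in\bR^{n\times n}$ have rank at most $2$, and let $0<\theta<1$. Then
\[
 P_1(\AA)^2\ \ge\ E_\theta(\AA),
\]
with equality if and only if $\AA^\sigma$ does not depend on $\sigma$.
\end{theorem}

\subsection{Finite Free Convolutions}

As observed in \cite{KSY26}, inequalities for rank-two permanents translate into inequalities for the finite free convolutions of Marcus, Spielman, and Srivastava \cite{MSS22}.
We take the formulas for these operations in terms of roots \cite[Proposition 1.5]{KSY26} as their definition.

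\begin{definition}[Finite free convolutions]
For $p(x)=\prod_{i=1}^n(x-\alpha_i)$ and $q(x)=\prod_{j=1}^n(x-\beta_j)$,
\[
 (p\boxplus_n q)(x):=\frac1{n!}\per\big((x-\alpha_i-\beta_j)_{i,j}\big),\qquad
 (p\boxtimes_n q)(x):=\frac1{n!}\per\big((x-\alpha_i\beta_j)_{i,j}\big).
\]
\end{definition}

From now on all $\alpha_i$ and $\beta_j$ are real, and we treat two cases together.
Write $\mu_p$ for the empirical distribution of the roots of $p$, and $\boxplus$, $\boxtimes$ for the free convolutions of measures.
\begin{itemize}
\item In the \emph{additive case},
\[ r_k:=p^k\boxplus_{kn}q^k,\qquad \mu:=\mu_p\boxplus\mu_q,\qquad \AA(x)_{i,j}:=x-\alpha_i-\beta_j. \]
\item In the \emph{multiplicative case}, we assume that all $\beta_j\ge0$, and
\[ r_k:=p^k\boxtimes_{kn}q^k,\qquad \mu:=\mu_p\boxtimes\mu_q,\qquad \AA(x)_{i,j}:=x-\alpha_i\beta_j. \]
\end{itemize}
In both cases $\AA(x)$ has rank at most two and $r_k(x)=P_k(\AA(x))$.
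We use two known facts.

\begin{proposition}\label{prop:known}
In both cases, each $r_k$ is monic and real-rooted \emph{(see \cite{MSS22} and \cite[Proposition 2.16]{Fuj25})}, and $\mu_{r_k}\to\mu$ weakly as $k\to\infty$ \emph{(\cite[Corollary 5.5]{AP18} and \cite[Theorem 1.4]{AGVP23})}.
\end{proposition}

It is shown in \cite{KSY26} that $r_1^2\ge r_2$ on $\bR$, and hence that $\maxroot(r_k)$ is non-decreasing along $k=1,2,4,8,\dots$.
Our permanent inequalities reach the other values of $k$.

\begin{theorem}\label{thm:ffc}
In both cases, the following hold.
\begin{enumerate}
\item If $x\ge\max_{i,j}(\alpha_i+\beta_j)$ in the additive case, or $x\ge\max_{i,j}\alpha_i\beta_j$ in the multiplicative case, then
\[ r_1(x)\ge r_2(x)^{1/2}\ge r_3(x)^{1/3}\ge\cdots. \]
\item If $k$ divides $\ell$, then $\maxroot(r_k)\le\maxroot(r_\ell)$, and $r_k(x)^{1/k}\ge r_\ell(x)^{1/\ell}$ for all $x\ge\maxroot(r_\ell)$.
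\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Theorem~\ref{thm:main} applied to $\AA(x)$.

For part 2, by continuity of roots we may assume in the multiplicative case that all $\beta_j>0$.
Then $\AA(x)_{i,j}=\gamma_j\,(y_j(x)-\alpha_i)$, where $(\gamma_j,y_j(x))$ is $(1,x-\beta_j)$ in the additive case and $(\beta_j,x/\beta_j)$ in the multiplicative case.
Fix $x_0>\maxroot(r_\ell)$, and choose $c$ smaller than all $\alpha_i$ and all $y_j(x_0)$.
For $x\ge x_0$,
\[
 \AA(x)_{i,j}=\gamma_j\,(y_j(x)-c)\,\big(1+t_ib_j(x)\big),\qquad t_i:=\alpha_i-c>0,\qquad b_j(x):=\frac{-1}{y_j(x)-c}.
\]
So $\AA(x)$ is obtained from $\JJ_n+\bt\,\bb(x)^\top$ by a positive scaling of columns.
As $x$ runs from $x_0$ to $\infty$, the vector $\bb(x)$ moves from $\bb(x_0)$ to $\bm0$, and $P_\ell(\JJ_n+\bt\,\bb(x)^\top)$ stays positive.
Theorem~\ref{thm:signed} gives $r_k(x_0)>0$ and $r_k(x_0)^{1/k}\ge r_\ell(x_0)^{1/\ell}$.
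Since $x_0>\maxroot(r_\ell)$ was arbitrary, both claims follow.
\end{proof}

The equality case of Theorem~\ref{thm:ewens} lets us locate every root of $r_1$, and not only the largest.

\begin{theorem}\label{thm:roots}
In both cases, let $\rho_1\le\dots\le\rho_n$ be the roots of $r_1$ and $\lambda_1\le\dots\le\lambda_{2n}$ the roots of $r_2$.
Then $\lambda_{2i-1}\le\rho_i\le\lambda_{2i}$ for every $i$. Consequently,
\[
 \sup_{x\in\bR}\ \big|\,\mu_{r_1}((-\infty,x])-\mu((-\infty,x])\,\big|\ \le\ \frac1n .
\]
\end{theorem}
\noindent
The proof is in Section~\ref{sec:roots}.
When $\mu$ has no atoms the left-hand side is at least $1/(2n)$, so the bound is optimal up to a factor of two.
Fujie \cite[Theorem 1.3]{Fuj25} proved convergence of $\boxplus_n$ to $\boxplus$ in this distance; that statement carries no rate.

\subsection{Proof Techniques and Remaining Cases}

Theorem~\ref{thm:ksy} is proved in \cite{KSY26} by an explicit sum-of-squares identity.
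By Remark~\ref{rem:necessary}, no identity of that kind exists for $k=3$ or $k=4$, and we argue differently.
\begin{itemize}
\item Theorem~\ref{thm:main} comes from a maximum principle.
As in the proofs of van der Waerden's conjecture \cite{Ego81,Fal81}, we study an extremal matrix.
The function $\frac1k\log P_k$ satisfies a system of Euler--Poisson--Darboux equations, familiar from Carlson's theory of Dirichlet averages \cite{Car77}, in which $k$ appears only as a factor on the second derivatives.
This is what allows two unrelated orders to be compared.
\item Theorem~\ref{thm:signed} is proved by removing one row at a time through differentiation, an idea taken from Gurvits \cite{Gur08}.
We work with points above the roots of a stable polynomial, as in \cite{MSS15}.
The passage from a pointwise inequality to an inequality between largest roots is the one used in \cite{KSY26}.
\item Theorem~\ref{thm:ewens} follows from Jucys's formula \cite{Juc74} for the eigenvalues of $\theta^{\cyc}$. This also gives a short new proof of Theorem~\ref{thm:ksy}.
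\end{itemize}
We do not know whether divisibility is needed in Theorem~\ref{thm:signed}.
In particular, we do not prove that $\maxroot(r_k)\le\maxroot(r_{k+1})$ for every $k$.

\section{Preliminaries on Real-Rooted Polynomials}

\subsection{Binary Forms and a Strict Rayleigh Inequality}

For $\uu,\vv\in\bR^2$, let $\partial_{\uu}:=u_1\partial_x+u_2\partial_y$ and $L_{\vv}:=v_1x+v_2y$, so that $\partial_{\uu}L_{\vv}=\langle\uu,\vv\rangle$.
If $\BB_{i,j}=\langle\uu_i,\vv_j\rangle$ for $i,j\in[N]$, then the product rule gives
\begin{equation}\label{eq:apolar}
 \per(\BB)=\partial_{\uu_1}\cdots\partial_{\uu_N}\prod_{j=1}^NL_{\vv_j}.
\end{equation}
This is the apolar formula of \cite[Lemma 3.6]{KSY26}.
Call a non-zero binary form \emph{real-rooted} if it is a constant times a product of real linear forms.

\begin{lemma}\label{lem:rolle}
Let $G$ be a real-rooted binary form with $\partial_{\uu}G\ne0$. Then $\partial_{\uu}G$ is real-rooted.
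If $L_{\vv}$ has multiplicity $s\ge2$ in $\partial_{\uu}G$, then its multiplicity in $G$ is $s$ if $\langle\uu,\vv\rangle=0$, and $s+1$ otherwise.
\end{lemma}
\begin{proof}
After a linear change of variables, $\partial_{\uu}=\partial_x$, and the linear forms it annihilates are the multiples of $y$.
Write $G=y^eH$ with $y\nmid H$. Then $\partial_xG=y^e\partial_xH$ and $y\nmid\partial_xH$, so the multiplicity of $y$ is unchanged.
For the other factors, let $h(x):=H(x,1)$.
By Rolle's theorem, $h'$ is real-rooted, and each of its roots that is not a root of $h$ is simple.
\end{proof}

An $N\times N$ matrix with $N\ge2$ is \emph{fully indecomposable} if it has no $r\times s$ zero submatrix with $r,s\ge1$ and $r+s\ge N$.
If $\AA$ is fully indecomposable, then so is $\AA\otimes\JJ_k$, since an $r\times s$ zero submatrix of $\AA\otimes\JJ_k$ involves at least $r/k$ rows and $s/k$ columns of $\AA$.
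The non-strict form of the next lemma is the usual Rayleigh inequality for stable polynomials; see \cite{Wag11}.

\begin{lemma}\label{lem:rayleigh}
Let $\BB_{i,j}=\langle\uu_i,\vv_j\rangle$ be fully indecomposable of rank $2$, with $\per(\BB)>0$.
Suppose that $\uu_1=(a_1,1)$ and $\uu_2=(a_2,1)$, and regard $Z:=\per(\BB)$ as a function of $a_1$ and $a_2$.
Then $\partial_{a_1}\partial_{a_2}\log Z<0$.
\end{lemma}
\begin{proof}
Let $G:=\prod_jL_{\vv_j}$ and
\[ Q:=\partial_{\uu_3}\cdots\partial_{\uu_N}G=\tfrac12(c_2x^2+2c_1xy+c_0y^2). \]
By \eqref{eq:apolar}, $Z=c_2a_1a_2+c_1(a_1+a_2)+c_0$. Hence $Q\neq0$ and
\[ Z^2\,\partial_{a_1}\partial_{a_2}\log Z=c_0c_2-c_1^2. \]
By Lemma~\ref{lem:rolle}, $Q$ is real-rooted, so this is negative unless $Q$ is a multiple of some $L_{\vv}^2$.
Suppose that it is, and let $I:=\{i\ge3:\langle\uu_i,\vv\rangle=0\}$ and $J:=\{j:\vv_j\text{ is parallel to }\vv\}$.
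Applying Lemma~\ref{lem:rolle} $N-2$ times gives $|J|=2+(N-2-|I|)=N-|I|$.
If $I$ is empty, then $\BB$ has rank one. Otherwise $\BB_{I,J}$ is a zero submatrix with $|I|+|J|=N$. Both are excluded.
\end{proof}

\subsection{Points Above the Roots}

Write $e_j$ for the elementary symmetric polynomials. For $\btau\in\bR_{\ge0}^N$, define
\begin{align*}
 Z_{\btau}(\bb)&:=\frac1{N!}\per(\JJ_N+\btau\bb^\top)=\sum_{j=0}^N\binom Nj^{-1}e_j(\btau)\,e_j(\bb),\\
 \Omega_{\btau}&:=\{\bb\in\bR^N:Z_{\btau}(\bb+x\oone_N)>0\text{ for all }x\ge0\}.
\end{align*}
The following facts are standard in the theory of stable polynomials. We include the short proof.

\begin{lemma}\label{lem:above}
Let $\btau\in\bR^N_{\ge0}$.
\begin{enumerate}
\item For $\bb\in\bR^N$, the polynomial $x\mapsto Z_{\btau}(\bb+x\oone_N)$ is real-rooted. Its degree is $d:=\#\{i:\tau_i>0\}$ and its leading coefficient is $e_d(\btau)>0$.
\item $\Omega_{\btau}$ contains $\bR^N_{\ge0}$. A continuous path that meets $\Omega_{\btau}$, and on which $Z_{\btau}$ does not vanish, lies in $\Omega_{\btau}$.
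\item If $\bb\in\Omega_{\btau}$ and $\bb'\ge\bb$ entrywise, then $\bb'\in\Omega_{\btau}$. Moreover, $\partial_j\partial_sZ_{\btau}(\bb)\ge0$ for all $j\ne s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=Z_{\btau}$. If $d=0$ then $Z=1$, so assume $d\ge1$. Let $\bH$ be the open upper half-plane.
The Grace--Walsh--Szeg\H{o} theorem (see \cite{Wag11}) states that every value taken by a symmetric multi-affine polynomial on $\bH^N$ is also taken at some $z\oone_N$ with $z\in\bH$.
Since $Z(z\oone_N)=\prod_i(1+\tau_iz)$, it follows that $Z$ has no zero in $\bH^N$.
This gives the real-rootedness in part 1. The degree and leading coefficient are read from the formula for $Z$.

The largest root $\lambda(\bb)$ in part 1 is therefore continuous in $\bb$, and $\Omega_{\btau}=\{\lambda<0\}$.
Along a path on which $Z\ne0$ we have $\lambda\ne0$. Also $Z\ge1$ on $\bR^N_{\ge0}$. This proves part 2.

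For part 3, let $R(x):=(\partial_jZ/Z)(\bb+x\oone_N)$.
At a point of $\bH^N$, the polynomial $Z$ is an affine function of its $j$th variable with no zero in $\bH$, so $\operatorname{Im}R\le0$ on $\bH$.
Also $R(x)\to0$ as $x\to\infty$.
Hence $R(x)=\sum_ic_i/(x-\lambda_i)$ with $c_i\ge0$, where the $\lambda_i$ are among the roots in part 1.
If $\bb\in\Omega_{\btau}$, these roots are negative, so $\partial_jZ(\bb)\ge0$.
Increasing $b_j$ therefore keeps $Z$ positive, and by part 2 it keeps $\bb$ in $\Omega_{\btau}$. This proves the first claim.
It follows that $\partial_sZ$, which is affine in $b_j$, stays non-negative as $b_j\to+\infty$. So its slope $\partial_j\partial_sZ(\bb)$ is non-negative.
\end{proof}

\section{Main Permanent Inequality: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The case $n=1$ is trivial, so let $n\ge2$.
By the Frobenius--K\"onig theorem, a non-negative matrix $\AA$ has $\per(\AA)=0$ if and only if it has an $r\times s$ zero submatrix with $r+s>n$.
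Consequently the numbers $P_k(\AA)$ are either all zero or all positive.
Let $\calA$ be the set of non-negative $n\times n$ matrices with rank at most two and positive permanent.
Fix $k<\ell$, and define on $\calA$ the continuous function
\[
 D(\AA):=\frac1\ell\log P_\ell(\AA)-\frac1k\log P_k(\AA).
\]
It is unchanged by transposition and by positive scalings of rows and columns, and it vanishes on matrices of rank one.
We must show that $D<0$ on matrices of rank two.

Every $\AA\in\calA$ can be written as $\AA_{i,j}=\langle\uu_i,\vv_j\rangle$ with non-zero vectors $\uu_i,\vv_j\in\bR^2_{\ge0}$.
Indeed, the row space of $\AA$ meets $\bR^n_{\ge0}$ in a pointed cone of dimension at most two, and such a cone is generated by two of its elements.

\begin{lemma}\label{lem:exists}
The function $D$ attains its maximum on $\calA$.
\end{lemma}
\begin{proof}
Adding $\varepsilon\oone_2$ to every $\uu_i$ and $\vv_j$ shows that the matrices with positive entries are dense in $\calA$.
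By Sinkhorn's theorem \cite{Sin64}, every matrix with positive entries becomes doubly stochastic after a positive scaling of rows and columns.
So the supremum of $D$ over $\calA$ equals its supremum over the doubly stochastic matrices of rank at most two.
These form a compact set, which lies in $\calA$ by Birkhoff's theorem.
\end{proof}

\begin{lemma}\label{lem:decomposable}
If $\AA\in\calA$ is not fully indecomposable, then $D(\AA)<0$.
\end{lemma}
\begin{proof}
There is a zero submatrix $\AA_{I,J}$ with $|I|=m$, $|J|=n-m$, and $0<m<n$.
The vectors $\uu_i$ with $i\in I$ are orthogonal to a common non-zero vector, so they are parallel. Likewise the $\vv_j$ with $j\in J$ are parallel.
Hence the square matrices $\AA':=\AA_{I,[n]\setminus J}$ and $\AA'':=\AA_{[n]\setminus I,J}$ have rank one.
Since $\per(\AA\otimes\JJ_k)=\per(\AA'\otimes\JJ_k)\per(\AA''\otimes\JJ_k)$, we get
\[
 P_k(\AA)^{1/k}=P_1(\AA')\,P_1(\AA'')\,\binom{kn}{km}^{-1/k}.
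\]
It remains to check that $\varphi(\kappa)/\kappa$ is strictly increasing for $\kappa>0$, where $\varphi(\kappa):=\log\binom{\kappa n}{\kappa m}$ is defined through the Gamma function.
The function
\[
 \omega(x):=x\,(\log\Gamma)''(x+1)=\int_0^\infty e^{-s}\,\frac{s/x}{e^{s/x}-1}\,ds
\]
is strictly increasing for $x>0$. Therefore
\[
 \kappa\,\varphi''(\kappa)=n\,\omega(\kappa n)-m\,\omega(\kappa m)-(n-m)\,\omega(\kappa(n-m))>0.
\]
So $\varphi$ is strictly convex with $\varphi(0)=0$, which gives the claim.
\end{proof}

The core of the proof is the following.

\begin{proposition}\label{prop:maxprinciple}
No fully indecomposable $\AA\in\calA$ of rank two maximizes $D$.
\end{proposition}
\begin{proof}
Suppose that $\AA$ is such a maximizer.

\medskip\noindent\emph{Step 1: Coordinates.}
Call row $i$ \emph{finite} if the second coordinate of $\uu_i$ is positive, and column $j$ \emph{finite} if the first coordinate of $\vv_j$ is positive.
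We first arrange that there are two non-parallel finite rows.
If all $\uu_i$ and $\vv_j$ lay on the coordinate axes, then $\AA$ would have two zero submatrices whose four dimensions sum to $2n$, contradicting full indecomposability.
So, transposing if necessary, some $\uu_i$ has both coordinates positive.
As the rank is two, some $\uu_r$ is not parallel to it.
Exchanging the two coordinates of all the vectors if necessary, we may assume that row $r$ is finite, as required.

After a positive scaling, finite rows have vectors $(a,1)$ and the other rows have $(1,0)$.
Finite columns have vectors $(1,b)$ and the other columns have $(0,1)$.
An entry of $\AA$ then equals $a+b$, $1$, or $0$ according to whether both, one, or neither of its row and column is finite.
Let $a_1,\dots,a_d\ge0$ be the distinct values of $a$, where $d\ge2$, and let $m_i$ be the number of rows with value $a_i$.
Let $b_1,\dots,b_e\ge0$ be the distinct values of $b$.

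We now let $(\aa,\bb)\in\bR^{d+e}$ vary near its given value, keeping the multiplicities fixed.
Then $P_k$ is a polynomial in $(\aa,\bb)$ with non-negative coefficients, and $w^{(k)}:=\frac1k\log P_k$ is smooth near the given point.
The same holds for $\ell$.
The function $D=w^{(\ell)}-w^{(k)}$ has a local maximum at the given point relative to $\bR^{d+e}_{\ge0}$.

\medskip\noindent\emph{Step 2: An identity from symmetry.}
Suppose that $n_1$ rows and $n_2$ columns are not finite.
Every non-zero term of $\per(\AA\otimes\JJ_k)$ has exactly $k(n-n_1-n_2)$ factors of the form $a_i+b_j$, and its other factors equal $1$.
So $D$ is invariant under $(\aa,\bb)\mapsto(s\aa,s\bb)$.
It is also invariant under $(\aa,\bb)\mapsto(\aa+s\oone_d,\bb-s\oone_e)$.
Writing subscripts for partial derivatives, we obtain
\[
 \sum_ia_iD_{a_i}+\sum_jb_jD_{b_j}=0,\qquad \sum_iD_{a_i}=\sum_jD_{b_j}.
\]
Apply $\sum_r\partial_{a_r}$ to the first equation, and use the second to rewrite the mixed derivatives. This gives
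\begin{equation}\label{eq:pde}
 \sum_{i,r=1}^da_iD_{a_ia_r}+\sum_{j,s=1}^eb_jD_{b_jb_s}+\sum_{i=1}^dD_{a_i}=0.
\end{equation}
We will show that every term on the left is non-positive and that one is negative.

\medskip\noindent\emph{Step 3: The Euler--Poisson--Darboux equations.}
By \eqref{eq:apolar}, $P_k$ is the image of the form $F:=x^{kn_1}\prod_i(a_ix+y)^{km_i}$ under a linear functional that does not depend on $\aa$.
For $i\ne r$, the identity $(a_i-a_r)x=(a_ix+y)-(a_rx+y)$ gives
\[ (a_i-a_r)F_{a_ia_r}=k\,(m_iF_{a_r}-m_rF_{a_i}). \]
So $P_k$ satisfies the same equation. In terms of $w^{(k)}$, it reads
\begin{equation}\label{eq:epd}
 -\frac1k\,w^{(k)}_{a_ia_r}=W^{(k)}_{ir},\qquad\text{where}\qquad
 W^{(k)}_{ir}:=w^{(k)}_{a_i}w^{(k)}_{a_r}+\frac{m_r\,w^{(k)}_{a_i}-m_i\,w^{(k)}_{a_r}}{a_i-a_r}.
\end{equation}
The same holds with $\ell$ in place of $k$.
Now give each finite row of $\AA\otimes\JJ_k$ its own variable.
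By the chain rule, $\partial_{a_i}\partial_{a_r}\log P_k$ is a sum of $k^2m_im_r$ mixed derivatives, and each is negative by Lemma~\ref{lem:rayleigh}.
Hence $W^{(k)}_{ir}>0$.

\medskip\noindent\emph{Step 4: Signs at the maximum.}
Maximality gives $D_{a_i}\le0$ for every $i$. If $a_i>0$, it also gives $D_{a_i}=0$ and $D_{a_ia_i}\le0$.
In particular, $a_iD_{a_ia_i}\le0$ for every $i$.

Let $i\ne r$. Since $a_i\ne a_r$, we may label them so that $a_r>0$. Then $w^{(\ell)}_{a_r}=w^{(k)}_{a_r}$, and so
\[
 W^{(\ell)}_{ir}-W^{(k)}_{ir}=D_{a_i}\cdot\Big(w^{(k)}_{a_r}+\frac{m_r}{a_i-a_r}\Big).
\]
If $a_i>0$, the right-hand side is zero.
If $a_i=0$, the second factor is $w^{(k)}_{a_r}-m_r/a_r$.
This is non-positive, because $P_k$ has non-negative coefficients and degree at most $km_r$ in $a_r$.
In either case $W^{(\ell)}_{ir}\ge W^{(k)}_{ir}$, and \eqref{eq:epd} gives
\[
 D_{a_ia_r}=kW^{(k)}_{ir}-\ell W^{(\ell)}_{ir}\le-(\ell-k)\,W^{(k)}_{ir}<0.
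\]
Steps 3 and 4 apply equally to the columns, and give $b_jD_{b_jb_j}\le0$ and $D_{b_jb_s}<0$ for $j\ne s$.

Thus all terms of \eqref{eq:pde} are non-positive.
The terms with $\{i,r\}=\{1,2\}$ sum to $(a_1+a_2)D_{a_1a_2}<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exists}, $D$ has a maximum on $\calA$, and it is at least $D(\JJ_n)=0$.
By Lemma~\ref{lem:decomposable} and Proposition~\ref{prop:maxprinciple}, every maximizer has rank one.
So the maximum is $0$, and $D(\AA)<0$ for every $\AA\in\calA$ of rank two.
\end{proof}

\section{Matrices with Negative Entries: Proof of Theorem~\ref{thm:signed}}\label{sec:signed}

For $\bt\in\bR^n_{\ge0}$ and $\bb\in\bR^n$, abbreviate
\[ P_k(\bt,\bb):=P_k(\JJ_n+\bt\bb^\top)=Z_{\bt\otimes\oone_k}(\bb\otimes\oone_k). \]
We say that $(\bt,\bb)$ is \emph{$k$-admissible} if $P_k(\bt,\bb+x\oone_n)>0$ for all $x\ge0$, that is, if $\bb\otimes\oone_k\in\Omega_{\bt\otimes\oone_k}$.
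We will prove the following by induction on $n$.

\begin{proposition}\label{prop:admissible}
If $(\bt,\bb)$ is $k$-admissible, then $P_k(\bt,\bb)\le P_1(\bt,\bb)^k$.
\end{proposition}

The inductive step has two parts. The first turns one row of the matrix into a row of ones.

\begin{lemma}\label{lem:normalize}
Let $(\bt,\bb)$ be $k$-admissible, and let $t_0:=\min_it_i$. Then $1+t_0b_j>0$ for all $j$.
If $\tilde t_i:=t_i-t_0$ and $\tilde b_j:=b_j/(1+t_0b_j)$, then $(\tilde\bt,\tilde\bb)$ is $k$-admissible, and for all $m\ge1$,
\begin{equation}\label{eq:mobius}
 P_m(\bt,\bb)=P_m(\tilde\bt,\tilde\bb)\prod_{j=1}^n(1+t_0b_j)^m.
\end{equation}
\end{lemma}
\begin{proof}
Let $\btau:=\bt\otimes\oone_k$ and $y:=\max_j|b_j|$.
In $\bb\otimes\oone_k$, keep one coordinate equal to $b_j$ and raise all the others to $y$.
By part 3 of Lemma~\ref{lem:above}, $Z_{\btau}$ is positive at the resulting point:
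\[
 \frac1{kn}\sum_{i=1}^{kn}(1+\tau_ib_j)\prod_{r\ne i}(1+\tau_ry)>0.
\]
So $1+t_ib_j>0$ for some $i$. As $0\le t_0\le t_i$, this implies $1+t_0b_j>0$.
Equation \eqref{eq:mobius} follows from $1+t_ib_j=(1+t_0b_j)(1+\tilde t_i\tilde b_j)$.

Finally, apply the map $\bb\mapsto\tilde\bb$ to the segment $\bb+x\oone_n$, $0\le x\le y$.
The image is a path from $\tilde\bb$ to $\bR^n_{\ge0}$, and $P_k(\tilde\bt,\cdot)$ is positive on it by \eqref{eq:mobius}.
Part 2 of Lemma~\ref{lem:above} shows that $(\tilde\bt,\tilde\bb)$ is $k$-admissible.
\end{proof}

The second part removes that row, in a way that preserves $P_1$ and can only increase $P_k$.

\begin{lemma}\label{lem:remove}
Let $n\ge2$, and let $(\bt,\bb)$ be $k$-admissible with $t_n=0$.
Let $\bt':=(t_1,\dots,t_{n-1})$, and define $\bb'\in\bR^{n-1}$ by
\[
 g(z):=\prod_{j=1}^n(z+b_j),\qquad h(z):=\frac{g'(z)}n=\prod_{j=1}^{n-1}(z+b_j').
\]
Then $(\bt',\bb')$ is $k$-admissible, $P_1(\bt,\bb)=P_1(\bt',\bb')$, and $P_k(\bt,\bb)\le P_k(\bt',\bb')$.
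\end{lemma}
\begin{proof}
For $\btau\in\bR^N_{\ge0}$, define a linear functional on polynomials of degree at most $N$ by
\[
 \Lambda_{\btau}\Big(\sum_{j=0}^Nc_jz^{N-j}\Big):=\sum_{j=0}^N\binom Nj^{-1}e_j(\btau)\,c_j.
\]
If $G=\prod_{j=1}^N(z+y_j)$, then $\Lambda_{\btau}(G)=Z_{\btau}(\bm y)$. Differentiating in $y_j$ and $y_s$ gives
\begin{equation}\label{eq:divide}
 \Lambda_{\btau}\Big(\frac{G}{(z+y_j)(z+y_s)}\Big)=\partial_j\partial_sZ_{\btau}(\bm y)\qquad(j\ne s).
\end{equation}
Also, since $\binom Nj^{-1}=\frac{N-j}N\binom{N-1}j^{-1}$ for $j<N$, we have
\begin{equation}\label{eq:differentiate}
 \Lambda_{(\btau',0)}(G)=\Lambda_{\btau'}(G'/N)\qquad(\btau'\in\bR^{N-1}_{\ge0}).
\end{equation}
Taking $G=g$ in \eqref{eq:differentiate} gives $P_1(\bt,\bb)=P_1(\bt',\bb')$.
If $\bt'=\bm0$, the remaining claims are trivial, so assume $\bt'\ne\bm0$.

We pass from $g^k$ to $h^k$ one factor at a time.
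For $0\le s\le k$, let $G_s:=g^{k-s}h^s$, a monic real-rooted polynomial of degree $kn-s$.
Let $\btau_s\in\bR^{kn-s}$ consist of $k$ copies of $\bt'$ followed by $k-s$ zeros, and put
\[ R_s(x):=\Lambda_{\btau_s}\big(G_s(z+x)\big). \]
By part 1 of Lemma~\ref{lem:above}, each $R_s$ is real-rooted, with positive degree and positive leading coefficient.
The two ends of the sequence are
\[ R_0(x)=P_k(\bt,\bb+x\oone_n),\qquad R_k(x)=P_k(\bt',\bb'+x\oone_{n-1}). \]

The function $h/g=\frac1n\sum_j(z+b_j)^{-1}$ maps the upper half-plane to the lower one, so $g/h$ maps the upper half-plane to itself.
Hence there are $c\in\bR$ and $c_j\ge0$ with
\[
 \frac gh=z+c-\sum_{j=1}^{n-1}\frac{c_j}{z+b_j'}.
\]
Differentiating and using $g'=nh$ gives $gh'/h^2=n-1-\sum_jc_j(z+b'_j)^{-2}$.
Therefore, for $0\le s<k$,
\[
 G_s'=G_{s+1}\cdot\Big((k-s)n+s\,\frac{gh'}{h^2}\Big)=G_{s+1}\cdot\Big(kn-s-s\sum_{j=1}^{n-1}\frac{c_j}{(z+b_j')^2}\Big).
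\]
Together with \eqref{eq:differentiate}, this shows that $R_0=R_1$ and that, for $1\le s<k$,
\begin{equation}\label{eq:step}
 R_s(x)=R_{s+1}(x)-\frac s{kn-s}\sum_{j=1}^{n-1}c_j\,\Lambda_{\btau_{s+1}}\Big(\frac{G_{s+1}(z+x)}{(z+x+b_j')^2}\Big).
\end{equation}

For $s\ge1$, the polynomial $G_{s+1}$ is divisible by $h^2$.
So each quotient in \eqref{eq:step} is $G_{s+1}(z+x)$ with two of its linear factors removed.
If $x>\maxroot(R_{s+1})$, then $G_{s+1}(z+x)=\prod_i(z+y_i)$ with $\bm y\in\Omega_{\btau_{s+1}}$.
By \eqref{eq:divide} and part 3 of Lemma~\ref{lem:above}, every term of the sum in \eqref{eq:step} is then non-negative.
By continuity,
\[
 R_s(x)\le R_{s+1}(x)\qquad\text{for all }x\ge\maxroot(R_{s+1}).
\]
In particular, $R_s\le0$ at the largest root of $R_{s+1}$, so $\maxroot(R_{s+1})\le\maxroot(R_s)$.

By hypothesis, $\maxroot(R_0)<0$. So every $R_s$ has only negative roots, and $(\bt',\bb')$ is $k$-admissible.
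We may now take $x=0$ in the last display, which gives $R_0(0)\le R_1(0)\le\dots\le R_k(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}]
For $n=1$ the two sides are equal. Let $n\ge2$.
By Lemma~\ref{lem:normalize} and a permutation of the rows, we may assume that $t_n=0$.
Lemma~\ref{lem:remove} and the inductive hypothesis then give
\[
 P_k(\bt,\bb)\le P_k(\bt',\bb')\le P_1(\bt',\bb')^k=P_1(\bt,\bb)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
By part 2 of Lemma~\ref{lem:above}, $(\bt,\bb)$ is $\ell$-admissible.
Write $\ell=km$. Since $P_\ell(\bt,\bb)=P_m(\bt\otimes\oone_k,\bb\otimes\oone_k)$, the pair $(\bt\otimes\oone_k,(\bb+x\oone_n)\otimes\oone_k)$ is $m$-admissible for every $x\ge0$.
Proposition~\ref{prop:admissible} gives
\[
 0<P_\ell(\bt,\bb+x\oone_n)\le P_k(\bt,\bb+x\oone_n)^m\qquad(x\ge0).
\]
So $P_k(\bt,\bb+x\oone_n)$ does not vanish for $x\ge0$. It is positive for large $x$, and hence at $x=0$.
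Taking $\ell$th roots at $x=0$ completes the proof.
\end{proof}

\section{Cycle-Weighted Inequality: Proof of Theorem~\ref{thm:ewens}}\label{sec:ewens}

We first verify that the family $E_\theta$ contains $P_2$. This is a standard count of cycles.

\begin{lemma}\label{lem:half}
For every $\AA\in\bR^{n\times n}$, we have $E_{1/2}(\AA)=P_2(\AA)$.
\end{lemma}
\begin{proof}
Let $\bm M$ range over the $n\times n$ non-negative integer matrices whose row and column sums all equal $2$, and let $\AA^{\bm M}:=\prod_{i,j}\AA_{i,j}^{\bm M_{i,j}}$.
Viewed as a bipartite multigraph, $\bm M$ is a disjoint union of $d(\bm M)$ double edges and $c(\bm M)$ longer cycles.
The monomial $\AA^{\bm M}$ occurs $4^n/\prod_{i,j}\bm M_{i,j}!=4^n2^{-d(\bm M)}$ times in $\per(\AA\otimes\JJ_2)$.
There are $2^{c(\bm M)}$ pairs $(\sigma,\pi)$ whose permutation matrices sum to $\bm M$, and each has $\cyc(\sigma^{-1}\pi)=c(\bm M)+d(\bm M)$. Hence
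\[
 \per(\AA\otimes\JJ_2)=4^n\sum_{\sigma,\pi\in\calS_n}2^{-\cyc(\sigma^{-1}\pi)}\AA^\sigma\AA^\pi.
\]
The claim follows because $n!\,(1/2)^{(n)}=(2n)!/4^n$.
\end{proof}

We use two classical facts about $\calS_n$.
The first is Schur--Weyl duality \cite[Lecture 6]{FH91}: only irreducible representations whose Young diagrams have at most two rows occur in $(\bR^2)^{\otimes n}$.
The second is the following.

\begin{theorem}[Jucys \cite{Juc74}]\label{thm:jucys}
The central element $\sum_{\rho\in\calS_n}\theta^{\cyc(\rho)}\rho$ acts on the irreducible representation with Young diagram $\lambda$ as the scalar $\prod_{(r,s)\in\lambda}(\theta+s-r)$, where $(r,s)$ is the box in row $r$ and column $s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ewens}]
Write $\AA_{i,j}=\langle\uu_i,\vv_j\rangle$ with $\uu_i,\vv_j\in\bR^2$. The function
\[
 X(\sigma):=\AA^\sigma=\langle\uu_1\otimes\dots\otimes\uu_n,\ \vv_{\sigma(1)}\otimes\dots\otimes\vv_{\sigma(n)}\rangle
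\]
is a matrix coefficient of $(\bR^2)^{\otimes n}$.
So $X=\sum_{j=0}^{\lfloor n/2\rfloor}X_j$, where $X_j$ lies in the isotypic component of the diagram $(n-j,j)$.
These components are orthogonal for the norm $\|Y\|^2:=\frac1{n!}\sum_\sigma Y(\sigma)^2$, and $X_0$ is the constant $P_1(\AA)$.
By Theorem~\ref{thm:jucys}, convolution with $\theta^{\cyc}$ multiplies $X_j$ by $\theta^{(n-j)}(\theta-1)^{(j)}$. Therefore
\[
 E_\theta(\AA)=P_1(\AA)^2+\sum_{j=1}^{\lfloor n/2\rfloor}\frac{(\theta-1)^{(j)}}{(\theta+n-j)^{(j)}}\,\|X_j\|^2.
\]
For $0<\theta<1$ and $j\ge1$, the product $(\theta-1)^{(j)}$ has exactly one negative factor and no zero factor.
So every coefficient in the sum is negative.
The inequality follows, and equality holds exactly when $X=X_0$.
\end{proof}

\section{Locations of All Roots: Proof of Theorem~\ref{thm:roots}}\label{sec:roots}

\begin{proof}
We first prove that $\lambda_{2i-1}\le\rho_i\le\lambda_{2i}$. For $n=1$ we have $r_2=r_1^2$, so let $n\ge2$.
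By continuity of roots, we may assume that $\alpha_1<\dots<\alpha_n$ and $\beta_1<\dots<\beta_n$.
In the multiplicative case we may also assume that $\beta_1>0$ and that no $\alpha_i$ is zero.

For every $x$, the matrix $\AA(x)$ then has at most one zero in each row and each column.
By the Frobenius--K\"onig theorem, $\AA(x)^\sigma\ne0$ for some $\sigma$.
At $x=\rho_i$ the products $\AA(x)^\sigma$ sum to zero, so they are not all equal.
Theorem~\ref{thm:ewens} and Lemma~\ref{lem:half} give the strict inequality
\[ r_2(\rho_i)<r_1(\rho_i)^2=0. \]
Since $r_2$ is monic, real-rooted, and of even degree, the number $N_i$ of its roots below $\rho_i$ is odd.

For $s\in(0,1]$, replace each $\beta_j$ by $s\beta_j$ in the additive case, and by $1-s+s\beta_j$ in the multiplicative case.
Our assumptions continue to hold, so $\rho_i$ never meets a root of $r_2$, and $N_i$ does not depend on $s$.
As $s\to0$ we have $r_1\to p$ and $r_2\to p^2$.
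Since the $\alpha_i$ are distinct, $2i-2\le N_i\le2i$ for small $s$.
Hence $N_i=2i-1$, which proves the first claim.

Let $F_k(x):=\mu_{r_k}((-\infty,x])$.
If exactly $i$ roots of $r_1$ are at most $x$, then by the first claim between $2i-1$ and $2i+1$ roots of $r_2$ are at most $x$.
So $|F_1-F_2|\le1/(2n)$ on $\bR$.
Applying this to $p^k$ and $q^k$ gives $|F_k-F_{2k}|\le1/(2kn)$, and summing gives
\[
 |F_1(x)-F_{2^m}(x)|\le\frac1{2n}+\frac1{4n}+\dots+\frac1{2^mn}<\frac1n.
\]
By Proposition~\ref{prop:known}, $F_{2^m}(x)\to\mu((-\infty,x])$ whenever $x$ is not an atom of $\mu$.
This proves the bound for such $x$, and right-continuity extends it to all $x$.
\end{proof}

\end{document}
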